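\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RSS}{\operatorname{RSS}}

\title{\bf Sharp Contamination Thresholds for Changepoint Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contamination diagnostics for changepoint models make one observation outlying. They expect it to receive its own segment while all other changepoints stay in place. We determine when each half of this expectation holds for penalized cost methods with penalty $\beta$. The published criterion for isolation, a loss above $2\beta$ relative to the fitted segment, is not sufficient. We show that the optimal constant is $4$ for absolute loss and $10.415\ldots$ for squared loss, and we give an exact criterion for every loss. For Gaussian data with finitely many changes, we prove that the other changepoints behave as expected, simultaneously for all contaminated points away from the true changes, if and only if $\beta-2\log n-\log\log n\to\infty$. We find the limiting probability at the transition and the number of exceptions below it. The BIC penalty lies just below it.
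\end{abstract}

\section{Introduction}

Minimizing a penalized cost is a standard way to segment ordered data (e.g., Yao, 1988 for the statistical theory, or Killick et al., 2012 for the PELT algorithm). Wilms et al.\ (2022) proposed graphical diagnostics for the influence of single observations on such a segmentation. Each observation $y_t$ is made outlying in turn. The resulting \emph{observed} segmentation is compared with an \emph{expected} one, which consists of the original changepoints together with $t-1$ and $t$.

Two results underlie this expectation. Fearnhead and Rigaill (2019) showed that, under an unbounded loss, a sufficiently extreme value forms its own segment. Proposition B.1 of Wilms et al.\ (2022) quantifies this: it asks that the loss of the value, relative to the parameter fitted on its current segment, exceed $2\beta$. Neither result describes the other changepoints. Consistency theory (e.g., Yao and Au, 1989; see Fearnhead and Fryzlewicz, 2024 for an overview) does not settle this either, since it concerns one fit, whereas the diagnostic inspects $n$ fits at once.

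We make two main contributions. First, we show that the $2\beta$ criterion can fail, and we replace it by valid criteria whose constants are optimal for absolute and squared loss (Theorem \ref{thm:const}). Second, we describe all $n$ observed segmentations simultaneously in the Gaussian change in mean model (Theorem \ref{thm:gauss}). The description holds for all penalties between $(1+\epsilon)\log n$ and $o(n)$, and it locates the penalty at which the expected segmentation becomes the right benchmark.

Section \ref{sec:example} gives a motivating example. Section \ref{sec:framework} sets up the framework and an exact criterion for isolation. Section \ref{sec:const} presents the optimal constants, Section \ref{sec:gauss} treats Gaussian data, and Section \ref{sec:conclusion} concludes. The theorems are proved in the appendices.

\section{Motivating Example}\label{sec:example}

{\bf Four observations.} Take $y=(0,0,0,4)$, squared loss, and a penalty $\beta=13$ per changepoint. The residual sum of squares is $12$, so the optimal segmentation has a single segment.

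{\bf An outlier that is not isolated.} Replace $y_3$ by $9$. The mean of the segment becomes $13/4$, and $(9-13/4)^2>33>2\beta$. Relative to the old mean, the loss is even larger. Nevertheless, the optimal segmentation of $(0,0,9,4)$ has one changepoint, at $2$. It costs $25.5$, and every other segmentation costs at least $26$. The practical rule of adding twice the range, which gives $y_3=8$, fails in the same way.

Thus Proposition B.1 does not hold when the current segment is that of the original fit. Its proof shows that this segment cannot survive, but the outlier may join a different one. The argument is valid if the inequality is required for every possible segment of two or more points containing $t$, but then it can no longer be checked from the fit.

{\bf Questions.} The example raises three questions.
\begin{enumerate}
\item[Q1.] \textit{Exactly which contaminating values are isolated?}
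\item[Q2.] \textit{What is the smallest multiple of $\beta$ that can replace $2\beta$?}
\item[Q3.] \textit{Once the value is isolated, do the other changepoints stay in place?}
\end{enumerate}

\section{Framework for Contaminating Observations}\label{sec:framework}

Given a loss $\gamma$, the cost of a segment is $\mathcal C(y_{s:u})=\min_\theta\sum_{i=s}^u\gamma(y_i;\theta)$. We assume throughout that these minima are attained. An optimal segmentation minimizes the sum of $\mathcal C+\beta$ over its segments, where $\beta>0$. Charging $\beta$ per changepoint instead shifts all costs by a constant, and we do so outside this section.

Fix $t$, and let $y^z$ denote the data with $y_t$ replaced by $z$. We call $z$ \emph{isolated} if $\{t\}$ is a segment of every optimal segmentation of $y^z$.

Q1 is answered by a forward--backward decomposition. This device is used by Jewell et al.\ (2022) for other perturbations, building on the functional recursions in Maidstone et al.\ (2017). Let $A_s$ and $B_u$ be the optimal penalized costs of $y_{1:s}$ and $y_{u:n}$, with $A_0=B_{n+1}=0$. With $\max\emptyset=-\infty$, put
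\begin{align*}
L_t(\theta)&=\max_{1\le s<t}\Big\{A_{t-1}-A_{s-1}-\sum_{i=s}^{t-1}\gamma(y_i;\theta)\Big\},\\
R_t(\theta)&=\max_{t<u\le n}\Big\{B_{t+1}-B_{u+1}-\sum_{i=t+1}^{u}\gamma(y_i;\theta)\Big\},
\end{align*}
and $W_t=\max\{L_t,R_t,L_t+R_t\}$. These functions do not depend on $z$.

\begin{proposition}\label{prop:exact}
For any loss, $W_t\le2\beta$, and $z$ is isolated if and only if
\[
\gamma(z;\theta)-\mathcal C(z)>W_t(\theta)\quad\text{for every }\theta .
\]
In that case, the optimal segmentations of $y^z$ are exactly the concatenations of an optimal segmentation of $y_{1:t-1}$, the segment $\{t\}$, and an optimal segmentation of $y_{t+1:n}$.
\end{proposition}

\begin{proof}
The best segmentation in which $t$ lies in the segment $s{:}u$ costs $A_{s-1}+\mathcal C(y^z_{s:u})+\beta+B_{u+1}$. Isolation means that, for every $s<u$, this exceeds its value at $s=u=t$. The cases $s<t=u$, $s=t<u$ and $s<t<u$ give the three terms of $W_t$. Since $A_{t-1}\le A_{s-1}+\mathcal C(y_{s:t-1})+\beta$, we have $L_t\le\beta$, and likewise $R_t\le\beta$. The last claim follows from additivity of the cost.
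\end{proof}

The observed segmentation is therefore the same for all isolated values. Moreover, PELT solves the problem for every prefix of the data, so one forward run and one backward run supply all $n$ observed segmentations.

\section{Optimal Isolation Thresholds}\label{sec:const}

We turn to Q2. Let $\gamma(y;\theta)=g(|y-\theta|)$, where $g$ is nondecreasing and unbounded with $g(0)=0$. Write $g^{-1}(c)=\sup\{d:g(d)\le c\}$. Define
\[
f(\alpha)=\frac1{\sqrt3}+\alpha+\sqrt{\tfrac13+(1-2\alpha)^2}+\sqrt{2+2(1-\alpha)^2},
\qquad \kappa=\min_{0\le\alpha\le1/2}f(\alpha).
\]
The function $f$ is convex, with its minimum at $\alpha\approx0.453$. Numerically, $\kappa=3.2272\ldots$ and $\kappa^2=10.415\ldots$.

\begin{theorem}\label{thm:const}
Let $s{:}u$ be a segment of an optimal segmentation of $y$, with fitted parameter $\hat\theta$, and let $s<t<u$.
\begin{enumerate}
\item[(a)] If $|z-\hat\theta|>g^{-1}(\beta)+2g^{-1}(2\beta)$, then $z$ is isolated.
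\item[(b)] If $g$ is subadditive and $\gamma(z;\hat\theta)>4\beta$, then $z$ is isolated. For absolute loss, no smaller constant than $4$ is valid.
\item[(c)] For squared loss, if $(z-\hat\theta)^2>\kappa^2\beta$, then $z$ is isolated, and no smaller constant than $\kappa^2$ is valid. Both claims also hold when $\hat\theta$ is replaced by the refitted mean of $y^z_{s:u}$.
\end{enumerate}
\end{theorem}

The restriction to interior points is necessary. For $y=(0,0,d,d)$ and $t=2$, the value $z=d$ is not isolated, however large $d$ is.

For squared loss there is also a simple rule that covers every $t$: any
\begin{equation}\label{eq:safe}
z>\max_{i\ne t}y_i+\sqrt{3\beta}
\end{equation}
is isolated. Indeed, suppose that $z$ lies in a segment of length $M\ge2$ whose other points have mean $\bar y$. Cutting $z$ out lowers the residual sum of squares by at least $(1-1/M)(z-\bar y)^2$. The price is $\beta$ if $M=2$, and at most $2\beta$ if $M\ge3$. The data $(0,z,0)$ show that the constant $3$ is optimal. Rule \eqref{eq:safe} can thus replace the rule of adding twice the range.

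\section{The Expected Segmentation for Gaussian Data}\label{sec:gauss}

To answer Q3, let $y_i=\mu_i+\varepsilon_i$ with independent standard Normal errors, and use squared loss. The mean has a fixed number $K\ge0$ of changes, of fixed sizes $\delta_j\ne0$. They occur at $\tau_j=\lfloor nq_j\rfloor$, where $0<q_1<\dots<q_K<1$, and we set $\tau_0=0$, $\tau_{K+1}=n$. The penalty $\beta=\beta_n$ satisfies
\begin{equation}\label{eq:range}
\liminf_{n\to\infty}\beta/\log n>1,\qquad \beta=o(n).
\end{equation}
Almost surely, every stretch of the data has a unique optimal segmentation. Let $\hat{\boldsymbol\tau}$ be that of the whole sequence.

Contaminate each point in turn with an isolated value, for instance by \eqref{eq:safe}. Call $t$ \emph{influential} if the observed segmentation differs from the expected one, $\hat{\boldsymbol\tau}\cup\{t-1,t\}$, where $0$ and $n$ are ignored. Fix $\eta\in(0,1)$, and call $t$ \emph{remote} if $|t-\tau_j|>(1+\eta)\beta/\delta_j^2$ for $j=1,\dots,K$. Let $N$ be the number of remote influential points. Finally, put
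\[
\lambda=n\sqrt{\frac{\beta}{2\pi}}\,e^{-\beta/2},\qquad h=\int_0^\infty x\,\nu(x)^2\,dx\approx0.86,
\]
where $\nu(x)=2x^{-2}\exp\{-2\sum_{k\ge1}k^{-1}\Phi(-x\sqrt k/2)\}$ and $\Phi$ is the standard Normal distribution function.

\begin{theorem}\label{thm:gauss}
Assume \eqref{eq:range}.
\begin{enumerate}
\item[(a)] With probability tending to one, $\hat{\boldsymbol\tau}$ has exactly $K$ changepoints. They satisfy $\hat\tau_j-\tau_j=O_P(1)$, and with probability tending to one the following hold simultaneously for all $t$.

If $|t-\tau_j|\le(1-\eta)\beta/\delta_j^2$, then $\hat\tau_j$ is absent from the observed segmentation, unless it equals $t-1$ or $t$.

If $t$ is remote, then the observed segmentation is the expected one plus at most one changepoint on each side of $t$.
\item[(b)] If $\lambda\to\lambda_0\in[0,\infty)$, then $P(N=0)\to e^{-h\lambda_0}$.
\item[(c)] If $\lambda\to\infty$, then $N/(2\lambda\log\lambda)\to1$ in probability.
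\end{enumerate}
\end{theorem}

The lower constant in \eqref{eq:range} cannot be reduced. Every residual of an optimal fit is at most $\sqrt{2\beta}$ in size (Lemma \ref{lem:block}), whereas a fit with $K$ well-located changepoints has a residual of size $(1+o_P(1))\sqrt{2\log n}$. So even the original fit fails when $\limsup\beta/\log n<1$. For comparison, the classical consistency argument stops at the BIC penalty $2\log n$ (see Fearnhead and Fryzlewicz, 2024).

Substituting particular penalties into $\lambda$, and passing to subsequences for the first claim, gives the following.

\begin{corollary}
Under \eqref{eq:range}, $P(N=0)\to1$ if and only if $\beta-2\log n-\log\log n\to\infty$. If this difference tends to $x\in\mathbb R$, then
\[
P(N=0)\to\exp\big(-h\,\pi^{-1/2}e^{-x/2}\big).
\]
For $\beta=c\log n$ we have, in probability,
\[
N\sim\begin{cases}
(2-c)\sqrt{c/(2\pi)}\;n^{1-c/2}(\log n)^{3/2}, & 1<c<2,\\[2pt]
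\sqrt{(\log n)/\pi}\,\log\log n, & c=2.
\end{cases}
\]
\end{corollary}

These results matter for reading the diagnostic plots. Even under a correct model, contamination eventually flags \emph{every} true changepoint as unstable, through about $2\beta/\delta_j^2$ neighbouring points. A flag by itself is therefore no evidence against a change. In addition, the BIC penalty produces influential points out of pure noise with probability tending to one, although the fit is consistent. The penalty $3\log n$ does not.

\section{Conclusion}\label{sec:conclusion}

The expected segmentation combines two claims, and each has a sharp threshold. Isolation depends on the size of the outlier and can always be guaranteed under the losses considered here. Stability of the other changepoints depends on the penalty, and it cannot be obtained by making the outlier larger.

Some questions remain. Proposition \ref{prop:exact} is exact for every loss, but we have found the optimal constant only for absolute and squared loss. Theorem \ref{thm:gauss} leaves open the boundary case $\beta\sim\log n$, a growing number of changes, and non-Gaussian errors.

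\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Chan, H. P. and Lai, T. L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. \emph{Ann. Probab.} 34, 80--121.
\item Fearnhead, P. and Fryzlewicz, P. (2024). The multiple change-in-Gaussian-mean problem. arXiv:2405.06796.
\item Fearnhead, P. and Rigaill, G. (2019). Changepoint detection in the presence of outliers. \emph{J. Amer. Statist. Assoc.} 114, 169--183.
\item Jewell, S., Fearnhead, P. and Witten, D. (2022). Testing for a change in mean after changepoint detection. \emph{J. R. Stat. Soc. B} 84, 1082--1104.
\item Kabluchko, Z. (2007). Extreme-value analysis of standardized Gaussian increments. arXiv:0706.1849.
\item Killick, R., Fearnhead, P. and Eckley, I. A. (2012). Optimal detection of changepoints with a linear computational cost. \emph{J. Amer. Statist. Assoc.} 107, 1590--1598.
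\item Lai, T. L. and Siegmund, D. (1977). A nonlinear renewal theory with applications to sequential analysis I. \emph{Ann. Statist.} 5, 946--954.
\item Maidstone, R., Hocking, T., Rigaill, G. and Fearnhead, P. (2017). On optimal multiple changepoint algorithms for large data. \emph{Stat. Comput.} 27, 519--533.
\item Siegmund, D. and Venkatraman, E. S. (1995). Using the generalized likelihood ratio statistic for sequential detection of a change-point. \emph{Ann. Statist.} 23, 255--271.
\item Wilms, I., Killick, R. and Matteson, D. S. (2022). Graphical influence diagnostics for changepoint models. \emph{J. Comput. Graph. Statist.} 31. Numbering follows arXiv:2107.10572.
\item Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. \emph{Statist. Probab. Lett.} 6, 181--189.
\item Yao, Y.-C. and Au, S. T. (1989). Least-squares estimation of a step function. \emph{Sankhy\=a A} 51, 370--381.
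\end{list}

\appendix
\section*{Appendices}

\section{Background on Gaussian Scan Statistics}

Extend the errors to an independent sequence indexed by $\mathbb Z$. Let $S_0=0$ and $S_i-S_{i-1}=\varepsilon_i$, and write $Z(r,s)=(S_s-S_r)/\sqrt{s-r}$ for $r<s$. Let $\varphi$ be the standard Normal density. The letter $C$ denotes constants that may change from line to line.

We use two published results. First, by Theorem 1 of Siegmund and Venkatraman (1995), the first $s$ with $\max_{0\le r<s}|Z(r,s)|\ge x$ is asymptotically exponential with mean $1/\{hx\varphi(x)\}$ as $x\to\infty$. Hence, if $x\to\infty$ and $nx\varphi(x)\to\lambda_0<\infty$,
\begin{equation}\label{eq:SV}
P\Big(\max_{0\le r<s\le n}|Z(r,s)|\le x\Big)\to e^{-h\lambda_0}.
\end{equation}
Second, for a standard Brownian motion $\mathcal B$, the supremum of $|\mathcal B(r+k)-\mathcal B(r)|/\sqrt k$ over $r\in[0,1]$ and $k\in[1,2]$ exceeds $x\ge1$ with probability at most $Cx^3\varphi(x)$ (Chan and Lai, 2006; see Kabluchko, 2007, Section 3). Rescaling and summing over the scales $m,2m,4m,\dots$ gives, for $1\le m\le n$,
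\begin{equation}\label{eq:long}
P\big(|Z(r,s)|>x\text{ for some }0\le r<s\le n\text{ with }s-r\ge m\big)\le C\frac nm x^3\varphi(x).
\end{equation}

We also need estimates for intervals with one fixed end. The first two use the classical mixture likelihood ratio method (e.g., Lai and Siegmund, 1977).

\begin{lemma}\label{lem:scan}
Let $V_t=\max_{1\le k\le m}|Z(t-k,t)|$ and $p=p(x,m)=P(V_t>x)$.
\begin{enumerate}
\item[(i)] For $x\ge1$, we have $p\le Cx\varphi(x)\log(2+m/x^2)$.
\item[(ii)] If $x\to\infty$, $m/x^2\to\infty$ and $\log m=O(x^2)$, then $p\sim x\varphi(x)\log(m/x^2)$.
\item[(iii)] Under the conditions of (ii), for any $\mathcal T\subset\{0,\dots,n\}$, the variance of $\#\{t\in\mathcal T:V_t>x\}$ is $O(npm/x^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, $p=P(\max_{k\le m}|S_k|/\sqrt k>x)$. The indices $k<x^2$ contribute at most $2x\varphi(x)$, by a union bound. For the others, let $T=\min\{k\ge x^2:|S_k|>x\sqrt k\}$, and consider the martingale
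\[
M_k=\int_\Theta e^{\vartheta S_k-k\vartheta^2/2}\,\frac{d\vartheta}{|\vartheta|},\qquad
\Theta=\Big\{\frac{x}{2\sqrt m}\le|\vartheta|\le2\Big\}.
\]
It has $M_0=\log(16m/x^2)$. With $\xi=|S_k|/\sqrt k$,
\begin{equation}\label{eq:mix}
M_k=\int_{x\sqrt{k/m}/2}^{2\sqrt k}2\cosh(\xi u)\,e^{-u^2/2}\,\frac{du}u .
\end{equation}
For $x^2\le k\le m$, the range of integration contains $[x/2,2x]$. On $\{T\le m\}$ we therefore have $M_T\ge1/\{Cx\varphi(x)\}$, and $C$ may be taken as $1+o(1)$ when $x\to\infty$. The maximal inequality for nonnegative martingales gives (i) and the upper bound in (ii).

For the lower bound, let $P_\vartheta$ give the steps mean $\vartheta$. Then
\begin{equation}\label{eq:tilt}
P(T\le m)=\int_\Theta E_\vartheta\big[M_T^{-1};T\le m\big]\frac{d\vartheta}{|\vartheta|}.
\end{equation}
Fix $\epsilon>0$, and restrict to $2x/\sqrt m\le|\vartheta|\le\vartheta_0$ for a constant $\vartheta_0\le1/4$. This set has $d\vartheta/|\vartheta|$-measure $(1+o(1))\log(m/x^2)$. Uniformly on it, with $P_\vartheta$-probability tending to one,
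\[
x^2/(4\vartheta^2)<T\le4x^2/\vartheta^2\le m .
\]
Indeed, an earlier crossing has probability at most $p(x/2,m)\to0$, and $S_k/\sqrt k$ has mean $\pm2x+o(1)$ at $k=\lfloor4x^2/\vartheta^2\rfloor$.

When $T>\lceil x^2\rceil$, the last step starts inside the boundary. Since the Normal tail is log-concave, the overshoot $|S_T|-x\sqrt T$ then exceeds $d$ with conditional probability at most $\Phi(1-d)/\Phi(-1)$. For small $\vartheta_0$, it follows that $T\le m$ and $|S_T|/\sqrt T\le x+\epsilon/x$ with $P_\vartheta$-probability at least $1-\epsilon-o(1)$. On this event, the part $u\le x/2$ of \eqref{eq:mix} is $O(e^{3x^2/8}\log m)$, which is negligible. The rest is at most $(e^\epsilon+o(1))/\{x\varphi(x)\}$. Inserting this in \eqref{eq:tilt} and letting $\epsilon\to0$ proves (ii).

For (iii), note that $V_t$ and $V_{t+d}$ are independent when $d\ge m$. Let $1\le d<m$ and $x'=x\{1+d/(4m)\}$. If $V_{t+d}>x$, there are two possibilities. The exceedance may occur at a length $k\le d$, an event that is independent of $V_t$ and has probability at most $p$. Otherwise it occurs at some $k\in(d,m]$, and then either $V_t>x'$ or
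\[
|S_{t+d}-S_t|>x\sqrt k-x'\sqrt{k-d}\ge\frac{xd}{4\sqrt m}.
\]
This increment is independent of $V_t$. By (i) and (ii),
\[
P(V_t>x,V_{t+d}>x)-p^2\le p(x',m)+2p\,e^{-x^2d/(32m)}\le Cp\,e^{-x^2d/(32m)}.
\]
Summing over $d$ and $t$ proves (iii).
\end{proof}

\section{Results on Isolation}

This appendix proves Theorem \ref{thm:const}. We first extend the cutting argument of Fearnhead and Rigaill (2019) and Wilms et al.\ (2022) from points to blocks. We then apply it to the original and the contaminated fit together.

\begin{lemma}\label{lem:block}
Let $I$ consist of $k$ consecutive indices in a segment of an optimal segmentation, with fitted parameter $\theta$. Let $c\in\{0,1,2\}$ be the number of sides on which the segment extends beyond $I$. Then
\[
\sum_{i\in I}\gamma(y_i;\theta)\le(k-1+c)\beta .
\]
For squared loss, also $k(\bar y_I-\theta)^2\le c\beta$.
\end{lemma}

\begin{proof}
Keep the parameter $\theta$ on the rest of the segment. Making each point of $I$ a segment adds $k-1+c$ changepoints and removes all loss on $I$. Making $I$ one segment adds $c$ changepoints and lowers the squared loss by $k(\bar y_I-\theta)^2$.
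\end{proof}

\subsection{Sufficiency of the Thresholds}

Suppose that $z$ is not isolated. Then some optimal segmentation of $y^z$ places $t$ in a segment of at least two points, with parameter $\theta$. Call it the new segment, and call $s{:}u$ the old one. Let $k_-$ and $k_+$ be the numbers of indices common to both, to the left and to the right of $t$. Since $s<t<u$, we have $k_-+k_+\ge1$. By time reversal, we may assume $k_+\ge k_-$.

Put $I=\{t+1,\dots,t+k_+\}$. At least one of the two segments ends at $t+k_+$. Also, $G:=\gamma(z;\theta)\le2\beta$ by Lemma \ref{lem:block}.

\emph{Part (a).} The point $t+k_+$ has loss at most $\beta$ in one fit and at most $2\beta$ in the other. Hence $|\theta-\hat\theta|\le g^{-1}(\beta)+g^{-1}(2\beta)$. Adding $|z-\theta|\le g^{-1}(2\beta)$ proves the claim.

\emph{Part (b).} Apply Lemma \ref{lem:block} to $I$ in the old fit and to $I\cup\{t\}$ in the new fit. The two values of $c$ sum to at most $3$. Adding the inequalities and using subadditivity gives
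\[
G+k_+\,g(|\theta-\hat\theta|)\le(2k_++2)\beta .
\]
Thus $\gamma(z;\hat\theta)\le G+2\beta+(2\beta-G)/k_+\le4\beta$.

\emph{Part (c).} Normalize so that $\beta=1$, $\hat\theta=0$ and $z\ge0$. Write
\[
a=(a_-,a_0,a_+)=(y_{t-1},y_t,y_{t+1}),\qquad p_\pm=\theta-a_\pm,\qquad x=z-\theta .
\]
Then $x\le\sqrt2$ and $z=a_\pm+p_\pm+x$. We show that $z\le\kappa$. All constraints below come from Lemma \ref{lem:block}.

If $k_+\ge2$, then $|\theta|\le|\bar y_I|+|\bar y_I-\theta|\le(1+\sqrt2)/\sqrt2$, so $z<3.13$.

If $(k_-,k_+)=(0,1)$, the new segment starts at $t$. If it ends at $t+1$, then $x^2+p_+^2\le1$ and $a_+^2\le2$, so $z\le2\sqrt2$. Otherwise the old segment ends at $t+1$. Then $x^2+p_+^2\le2$ and $a_+^2\le1$, so $z\le3$.

It remains to treat $k_-=k_+=1$. Let $c$ and $c'$ count the sides on which the old and the new segment extend beyond $\{t-1,t,t+1\}$. Then $c+c'\le2$, and
\[
\|a\|^2\le2+c,\qquad (a_-+a_0+a_+)^2\le3c,\qquad p_-^2+x^2+p_+^2\le2+c'.
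\]
We have $2z=(a_-+a_+)+(p_-+2x+p_+)$. If $c'=0$, Cauchy--Schwarz gives $2z\le\sqrt8+\sqrt{12}<6.3$. If $c=0$, then $a_-+a_+=(a_--2a_0+a_+)/3$, so $2z\le\sqrt{12}/3+\sqrt{24}<6.3$.

Finally, let $c=c'=1$. By time reversal, the new segment starts at $t-1$, which gives the further constraint $p_-^2+x^2\le2$. For $0\le\alpha\le1/2$,
\begin{equation}\label{eq:split}
z=\big[(1-\alpha)a_-+\alpha a_+\big]+\big[(1-\alpha)p_-+x+\alpha p_+\big].
\end{equation}
We use an elementary fact. If $X_0,Y_0>0$, $X^2\le X_0^2$, $X^2+Y^2\le X_0^2+Y_0^2$ and $v_1/X_0\ge v_2/Y_0\ge0$, then
\[
v_1(X-X_0)+v_2(Y-Y_0)\le\frac{v_1}{2X_0}(X^2-X_0^2)+\frac{v_2}{2Y_0}(Y^2-Y_0^2)\le0 .
\]
For the first bracket in \eqref{eq:split}, let $X$ and $Y$ be the lengths of the components of $a$ along and orthogonal to $(1,1,1)$. Let $v_1$ and $v_2$ be the corresponding lengths for $(1-\alpha,0,\alpha)$. Then $v_1^2=1/3$ and $2v_2^2=\frac13+(1-2\alpha)^2\le\frac43$. Taking $(X_0,Y_0)=(1,\sqrt2)$ bounds this bracket by $1/\sqrt3+\sqrt{1/3+(1-2\alpha)^2}$.

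For the second bracket, take $X=(p_-^2+x^2)^{1/2}$, $Y=|p_+|$, $v_1^2=1+(1-\alpha)^2$, $v_2=\alpha$ and $(X_0,Y_0)=(\sqrt2,1)$. This bounds it by $\sqrt{2+2(1-\alpha)^2}+\alpha$. Hence $z\le f(\alpha)$ for every such $\alpha$, and so $z\le\kappa$.

For the refitted mean $\tilde\theta$, let $M=u-s+1$. Then
\[
z-\tilde\theta=(1-1/M)(z-\hat\theta)+(y_t-\hat\theta)/M .
\]
Since $|y_t-\hat\theta|\le\sqrt2<\kappa$, we also have $|z-\tilde\theta|\le\kappa$. \qed

\subsection{Optimality of the Constants}

\emph{Absolute loss.} Take $y=(0,2,0,2,0)$, $t=3$, $z=4$ and $1<\beta<2$. A segment of length $k$ has loss at least $k-1$, so a segmentation with $j$ changepoints has loss at least $4-j$. The optimum is therefore a single segment, with $\hat\theta=0$. After contamination, isolating $t$ costs at least $4\beta$, while the changepoints $\{1,4\}$ cost $2+2\beta<4\beta$. Letting $\beta\downarrow1$ shows that $4$ is optimal.

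\emph{Squared loss.} Let $\alpha$ minimize $f$, and let $\psi_1,\psi_2$ be the last two terms of $f(\alpha)$. Set
\[
a=\frac{(1,1,1)}{\sqrt3}+\frac2{\psi_1}\Big(\frac23-\alpha,-\frac13,\alpha-\frac13\Big),\qquad
(p_-,x,p_+)=\Big(\frac{2(1-\alpha)}{\psi_2},\frac2{\psi_2},1\Big).
\]
These values attain the bounds on both brackets in \eqref{eq:split}. The equation $f'(\alpha)=0$ says that $a_-+p_-=a_++p_+$. Call this common value $\theta$, so that $z=\theta+x=\kappa$. Numerically, $a\approx(1.308,-0.562,0.987)$ and $\theta\approx1.987$.

Let the data consist of $m$ zeros, then $a$, then $m$ copies of $\theta$. Let $t$ be the position of $a_0$, and fix $1<\beta<3/2$. With the segment parameters held fixed, the cost is affine in the position of a changepoint inside a constant run. Such a changepoint can thus be slid to the end of the run, or merged with another, without raising the cost. So we need only consider changepoints in the four gaps adjacent to entries of $a$.

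As $m\to\infty$, the loss without changepoints diverges. The other fifteen losses have the following limits, in which the integers are exact.
\begin{center}
\begin{tabular}{cl}
Changepoints & Limiting losses\\ \hline
1 & $3,\ 3.03,\ 7.96,\ 9.21$\\
2 & $2,\ 2.03,\ 2.71,\ 2.75,\ 2.91,\ 7.50$\\
3 & $1,\ 1.20,\ 1.71,\ 1.75$\\
4 & $0$
\end{tabular}
\end{center}
The entry $3$ belongs to the single changepoint $t+1$. Since $\beta>1$, this segmentation is optimal for large $m$. Then $t$ is interior to its segment, and $\hat\theta,\tilde\theta\to0$.

After contamination, the single changepoint $t-2$ has limiting cost $\beta+p_-^2+x^2+p_+^2=\beta+3$. The best segmentation that isolates $t$ has limiting cost
\[
2\beta+\min(a_-^2,\beta)+\min(p_+^2,\beta)=3\beta+1>\beta+3 .
\]
Hence $z=\kappa$ is not isolated for large $m$. Letting $\beta\downarrow1$ completes the proof. \qed

\section{Results on the Expected Segmentation}

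This appendix proves Theorem \ref{thm:gauss}. By Proposition \ref{prop:exact}, we must describe the optimal segmentations of all prefixes and suffixes. We treat prefixes; suffixes follow by time reversal. The refinement by the true changepoints in Step 2 and the random walk in Step 4 go back to Yao (1988) and Yao and Au (1989). Bounding adjacent segments in pairs is what lets us go down to $\beta=(1+\epsilon)\log n$.

\subsection{Segmenting All Prefixes}

Put $\ell=\log n$, $\rho=12\log\beta$ and $w=\lceil\min(\beta^2,\sqrt{n\beta})\rceil$. Then $\rho=o(\beta-\ell)$, $\beta=o(w)$ and $w=o(n)$. Call a point of $\{0,\dots,n\}$ \emph{anchored} if it is within $w$ of one of $\tau_0,\dots,\tau_{K+1}$, and \emph{free} otherwise. With probability tending to one, for all indices in $\{0,\dots,n\}$,
\begin{align}
Z(r,s)^2&\le\rho &&\text{if $r$ or $s$ is anchored},\label{eq:E1}\\
Z(r,s)^2+Z(s,u)^2&\le2\ell+\rho &&\text{if } r<s<u.\label{eq:E2}
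\end{align}
Indeed, by Lemma \ref{lem:scan}(i), \eqref{eq:E1} fails with probability $O(w\ell\sqrt\rho\,e^{-\rho/2})=o(1)$. For \eqref{eq:E2}, fix $s$ and let $\vartheta=1-1/\ell$. The variables $\max_rZ(r,s)^2$ and $\max_uZ(s,u)^2$ are independent. By Lemma \ref{lem:scan}(i), each has moment generating function $O(\ell^{5/2})$ at $\vartheta/2$. Markov's inequality and a union bound over $s$ give a failure probability $O(n\ell^5e^{-\vartheta(\ell+\rho/2)})=o(1)$.

Let $\delta_j$ be the right level minus the left level. The two-sided random walk
\[
G_j(i)=\delta_j^2|i|+2\delta_j(S_{\tau_j+i}-S_{\tau_j})
\]
has a law that does not depend on $n$. Almost surely it tends to $+\infty$ in both directions and has a unique minimizer $i_j$. So, with probability tending to one, for $j=1,\dots,K$,
\begin{equation}\label{eq:E3}
|i_j|\le\rho\qquad\text{and}\qquad G_j(i)>G_j(i_j)+\beta^{-1/3}\ \text{ for all } i\ne i_j .
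\end{equation}

We work on \eqref{eq:E1}--\eqref{eq:E3} with $n$ large, and all bounds are uniform over prefixes. Splitting the segment $(r,u]$ at $s$ lowers the residual sum of squares (RSS) by
\[
\Gamma(r,s,u)=\frac{(s-r)(u-s)}{u-r}\,(\bar y_{s+1:u}-\bar y_{r+1:s})^2 .
\]
By \eqref{eq:E1}, $\sqrt{\Gamma(r,\tau_j,u)}$ is within $\sqrt{2\rho}$ of its noiseless value.

Let $\sigma$ be the optimal set of changepoints for $y_{1:v}$, and let $\tau_1,\dots,\tau_J$ be the true changepoints below $v$. Call $v$ \emph{regular} if $J=0$ or $v-\tau_J>(1+\eta/2)\beta/\delta_J^2$. Call $\sigma$ \emph{complete} if it has a changepoint within $w$ of each of $\tau_1,\dots,\tau_J$.

\medskip
{\bf Step 1: true changes are found.} For every $v$, the set $\sigma$ has a changepoint within $w$ of each true changepoint $\tau_j\le v-w$. Otherwise, cutting at $\tau_j-w$, $\tau_j$ and $\tau_j+w$ would lower the RSS by at least $(|\delta_j|\sqrt{w/2}-\sqrt{2\rho})^2>3\beta$.

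If $v$ is regular, then $\sigma$ is complete. For if not, then $v-\tau_J<w$, and the last segment is $(r,v]$ with $\tau_{J-1}-w\le r<\tau_J-w$. The noiseless difference of means at $\tau_J$ is then $\delta_J+O(w/n)$. Hence $\Gamma(r,\tau_J,v)\ge(1+\eta/2-o(1))\beta>\beta$, contradicting optimality.

\medskip
{\bf Step 2: there is at most one spurious change.} Suppose that $\sigma$ is complete, with $n_a\ge J$ anchored and $n_f$ free changepoints. Let $\sigma'=\sigma\cup\{\tau_1,\dots,\tau_J\}$, $D=\RSS(\sigma)-\RSS(\sigma')\ge0$ and $H=\sum_{i=1}^v\varepsilon_i^2$. Then $\RSS(\sigma')$ equals $H$ minus the sum of $Z^2$ over the segments of $\sigma'$.

A segment with an anchored end contributes at most $\rho$ to this sum. To handle the others, consider a maximal run of $k$ consecutive free changepoints of $\sigma'$. It bounds $k-1$ segments with two free ends, or $k$ such segments if it is directly followed by a free $v$. Group these into adjacent pairs and at most one single. By \eqref{eq:E2}, each group contributes at most $2\ell+\rho$.

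There are at most $k/2$ groups, unless the run is directly followed by a free $v$ and $k$ is odd. In that exceptional case, set $\chi=1$ and keep the last segment $(s,v]$ apart, which leaves $(k-1)/2$ groups. If no run is exceptional, set $\chi=0$. As $\sigma'$ has at most $n_a+n_f+K+1$ segments, the penalized cost of $\sigma$ is at least
\begin{equation}\label{eq:low}
H+D+(n_a+n_f)\beta-(n_f-\chi)\ell-\chi Z(s,v)^2-(n_a+n_f+K+1)\rho .
\end{equation}
The competitor $\{\tau_1,\dots,\tau_J\}$, with $s$ added if $\chi=1$, costs at most $H+(J+\chi)\beta-\chi Z(s,v)^2$. Therefore
\[
D+(n_a-J)(\beta-\rho)+(n_f-\chi)(\beta-\ell-\rho)\le(2K+2)\rho .
\]
This forces $n_a=J$, $n_f=\chi$ and $D=O(\rho)$. So $\sigma$ consists of one changepoint $\sigma_j$ near each $\tau_j$, $j\le J$, followed by one free changepoint $s$ if $\chi=1$. In that case, comparing \eqref{eq:low} with the competitor $\{\tau_1,\dots,\tau_J\}$ gives
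\begin{equation}\label{eq:b0}
Z(s,v)^2\ge b_0^2:=\beta-(2K+2)\rho .
\end{equation}

\medskip
{\bf Step 3: a change close to $v$ is lost.} Let $|v-\tau_j|\le(1-\eta/2)\beta/\delta_j^2$. We claim that $\sigma$ has no changepoint within $w$ of $\tau_j$. If $v\le\tau_j$, then $v$ is regular with $J=j-1$, and the claim follows from Steps 1 and 2.

If $v>\tau_j$ and the claim fails, then $\sigma$ is complete by Step 1, and $\chi=0$ because $v$ is anchored. By \eqref{eq:low}, its cost is at least $H+j\beta-O(\rho)$. But $\{\tau_1,\dots,\tau_{j-1}\}$ costs at most
\[
H+(j-1)\beta+\Gamma(\tau_{j-1},\tau_j,v)\le H+(j-\eta/2+o(1))\beta,
\]
a contradiction.

\medskip
{\bf Step 4: the locations do not move.} Let $v$ be regular. If $\sigma_j\ne\tau_j$, then $D\ge\Gamma(r,\tau_j,u)$, where $r$ and $u$ are the neighbours of $\tau_j$ in $\sigma'\cup\{0,v\}$. One neighbour is $\sigma_j$, and the other is at distance at least $\beta/\delta_j^2$. Hence
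\[
\tfrac12\min\{\delta_j^2|\sigma_j-\tau_j|,\beta\}\le(\sqrt D+\sqrt{2\rho})^2,
\]
and so $|\sigma_j-\tau_j|\le C\rho$, where we take $C\ge1$.

The two segments adjacent to $\sigma_j$ have length at least $\beta/(2\delta_j^2)$. Each has an anchored end and contains $O(\rho)$ points from other true segments. Their means are therefore within $O(\sqrt{\rho/\beta})$ of the true levels. Hold these means fixed and move the changepoint to $\tau_j+i$, where $|i|\le C\rho$. Up to a term not depending on $i$, the loss equals $G_j(i)+O(\rho^{3/2}\beta^{-1/2})$, by \eqref{eq:E1}. Optimality and \eqref{eq:E3} give $\sigma_j=\tau_j+i_j$, whatever the regular value of $v$.

The value $v=n$ is regular and anchored, so $\hat{\boldsymbol\tau}=\{\tau_j+i_j:1\le j\le K\}$. Now apply Steps 2--4 to $v=t-1$, and their mirror images to $y_{t+1:n}$. This proves part (a). \qed

\subsection{Counting the Influential Points}

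By the above, a remote $t$ is influential exactly when $\chi=1$ for its prefix or its suffix. For a regular prefix, $\chi=1$ if and only if $\Gamma(\hat\tau_J,s,v)>\beta$ for some $s$, where $\hat\tau_0=0$.

If $\beta\ge3\ell$, then \eqref{eq:b0} contradicts \eqref{eq:E2}, so $N=0$, and also $\lambda\to0$. By passing to subsequences, we may therefore assume $\beta\le3\ell$. Put
\[
b_\pm=\sqrt\beta\pm1/\beta,\qquad \Lambda=12K+20,\qquad n_1=n\beta^{-\Lambda},\qquad n_2=n\beta^{-2\Lambda}.
\]
Then $nb_\pm\varphi(b_\pm)\sim\lambda$ and $nb_0\varphi(b_0)\le\beta^{12K+12}\lambda$.

We discard two kinds of intervals. First, by \eqref{eq:long}, with probability tending to one no interval longer than $n_2$ has $|Z|\ge b_0$. Second, let $N'$ count the points within $n_1+1$ of $\{\tau_0,\dots,\tau_{K+1}\}$ that are an end of a subinterval of $(0,n]$ with $|Z|\ge b_0$. By Lemma \ref{lem:scan}(i),
\[
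EN'=O\{n_1\ell\, b_0\varphi(b_0)\}=o(\lambda).
\]

Call $t$ \emph{central} if it is farther than $n_1$ from $\{\tau_0,\dots,\tau_{K+1}\}$. There are $(1-o(1))n$ central points, and all are remote. For central $t$, $v=t-1$ and $k=v-s\le n_2$,
\[
\sqrt{\Gamma(\hat\tau_J,s,v)}
=\Big(1-\frac k{v-\hat\tau_J}\Big)^{1/2}\big|Z(s,v)-\sqrt k\,(\bar y_{\hat\tau_J+1:s}-\mu_v)\big|
=|Z(s,v)|+o(1/\beta).
\]
Here we used $\bar y_{\hat\tau_J+1:s}-\mu_v=O(\sqrt{\rho/n_1})$ and $Z(s,v)=O(\sqrt\ell)$.

Let $N(x,m)$ count the central $t$ for which $|Z(t-1-k,t-1)|>x$ or $|Z(t,t+k)|>x$ for some $k\le m$. Combining the last display with \eqref{eq:b0}, we obtain, with probability tending to one,
\begin{equation}\label{eq:sandwich}
N(b_+,n_2)\le N\le N(b_-,n_2)+2N'.
\end{equation}

\emph{Part (b).} Since $\lambda$ is bounded, $N'=0$ with probability tending to one. For $x=b_\pm$, the events $\{N(x,n_2)=0\}$ and $\{\max_{0\le r<s\le n}|Z(r,s)|\le x\}$ can differ only through the discarded intervals, and hence with probability $o(1)$. The claim follows from \eqref{eq:SV} and \eqref{eq:sandwich}.

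\emph{Part (c).} Let $x=b_\pm$ and $m=\lceil\beta\lambda\sqrt{\log\lambda}\,\rceil$. By \eqref{eq:range}, $\lambda\le\sqrt n$ eventually, so $m\le n_2$. By \eqref{eq:long}, $N(x,n_2)=N(x,m)$ except with probability $O(1/\sqrt{\log\lambda})$.

Lemma \ref{lem:scan}(ii) gives $np\sim\lambda\log\lambda$ for $p=p(x,m)$. So the numbers of central points with a backward exceedance and with a forward exceedance each have mean $(1+o(1))\lambda\log\lambda$. By Lemma \ref{lem:scan}(iii), the ratio of each variance to the squared mean is
\[
O\Big(\frac{m}{x^2np}\Big)=O\big(1/\sqrt{\log\lambda}\big)\to0 .
\]
The two exceedances at a given $t$ are independent, so the expected number of points counted twice is at most $np^2=o(np)$. Hence $N(x,m)/(2\lambda\log\lambda)\to1$ in probability. Together with \eqref{eq:sandwich} and $EN'=o(\lambda)$, this completes the proof. \qed

\end{document}
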